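\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\zh}{\widehat{\mathbb{Z}}}
\newcommand{\gt}{\widehat{\mathrm{GT}}}
\newcommand{\Bh}{\widehat{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cBh}{\widehat{\mathcal{B}}}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\Fh}{\widehat{F}_2}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\inn}{\mathrm{inn}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\langle}
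\newcommand{\ra}{\rangle}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\isom}{\stackrel{\sim}{\to}}

\begin{document}

\title[Automorphisms of the profinite braid groups]
{A direct determination of the automorphisms of the profinite braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Minamide and Nakamura which
expresses $\out(\Bh_n)$, $n\ge4$, through the profinite
Grothendieck-Teichm\"uller group $\gt$. The proof starts from the defining
equations of $\gt$ and does not use the theorems of Harbater-Schneps and
Hoshi-Minamide-Mochizuki.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Denote by $B_n$ the braid group on $n$ strings. It has generators
$\sigma_1,\dots,\sigma_{n-1}$, subject to
\begin{itemize}
\item $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$
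\quad $(1\le i\le n-2)$,
\item $\sigma_i\sigma_j=\sigma_j\sigma_i$ \quad $(|i-j|\ge2)$.
\end{itemize}
While $\out(B_n)$ has order two (Dyer-Grossman \cite{DG}), the profinite
completion $\Bh_n$ carries an action of the Grothendieck-Teichm\"uller group
$\gt$ of Drinfeld \cite{Dr} and Ihara \cite{I}. The purpose of this paper is
to give a simpler proof of the following result of A.\,Minamide and
H.\,Nakamura \cite{MN}.

\begin{mainthm}
For every $n\ge4$ one has a natural isomorphism
\[
\out(\Bh_n)\ \cong\ \gt\times(1+n(n-1)\zh)^\times ,
\]
the second factor being the group of units of $\zh$ congruent to $1$ modulo
$n(n-1)$.
\end{mainthm}

Put $\zeta_n:=(\sigma_1\cdots\sigma_{n-1})^n$ and
$\cB_n:=B_n/\la\zeta_n\ra$. As in \cite{MN}, Theorem A is deduced from

\begin{mainthm}
For every $n\ge4$ the natural homomorphism $\gt\to\out(\cBh_n)$ is an
isomorphism.
\end{mainthm}

The proof in \cite{MN} has two main components. One is the isomorphism
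\begin{equation}\label{hmm}
\out(\Gh_{0,n+1})\cong\gt\times\fS_{n+1}
\end{equation}
of Hoshi-Minamide-Mochizuki \cite[Corollary C]{HMM} for the pure mapping class
group of the sphere. It rests on the work of Harbater-Schneps \cite{HS} on
automorphisms which preserve inertia subgroups, and on combinatorial anabelian
geometry (cf.\,\cite{HM}), by which that hypothesis is removed. The other is the
fact that $\Gh_{0,n+1}$ is characteristic in $\cBh_n$, which for $n=4$ is
obtained from a study of the Cardano-Ferrari map $B_4\epi B_3$. We know of no
earlier proof that avoids (\ref{hmm}). In particular, Boggi's work \cite{B} in
arbitrary genus quotes \cite{HS} and \cite{HMM} for genus zero.

We work instead with one free subgroup of $\cBh_n$, the normal closure $K$ of
$\zeta_{n-1}$, which is the profinite fundamental group of the $n$-punctured
sphere. The symmetry present in $\cBh_n$ makes $K$ easy to recognize: it is
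characteristic because two irreducible representations of $\fS_n$ have different
dimensions. Its inertia elements are those whose conjugacy class is fixed by all
Dehn twists, as one sees in the homology of a finite cover (\S3). Passing to the
normalizer of an inertia subgroup then embeds $\out(\cBh_n)$ in
$\out(\cBh_{n-1})$ (\S4), and at $n=4$ the equations of $\gt$ can be read off
(\S5). Apart from textbook facts on surfaces and on free profinite groups, we
quote only Artin's list of the surjections $B_n\epi\fS_n$ and the existence of
the action of $\gt$ on $\Bh_n$. Both are also used in \cite{MN}. We neither use
nor reprove (\ref{hmm}).

Several of our tools are borrowed. Recognizing fiber subgroups by means of
finitely generated normal subgroups is the method of Mochizuki-Tamagawa
\cite{MT}. That Dehn twists detect cusps is a principle of combinatorial
anabelian geometry (\cite{Mo}, \cite{HM}), of which Lemma \ref{twist} is an
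elementary instance. The positivity argument for lifted twists in its proof is
standard (see \cite[\S2.2]{BPS}, and \cite{BZ} for related profinite results).
Injectivity proofs by centralizers of inertia go back to Ihara and to Nakamura
\cite{N}, and the scheme of descending along injective maps is that of \cite{HS}
and \cite{B}. The computations in \S5 adapt the usual derivations of the
equations of $\gt$ (\cite{I}, \cite{LS}, \cite{HS}), together with Furusho's
observation \cite{F} that the pentagon implies the two-term relation. The step
from Theorem B to Theorem A is a shortened form of the one in \cite{DG} and
\cite{MN}.

Since $\cB_4$ is isomorphic to the mapping class group $\Gamma_{1,2}$, we also
recover

\begin{maincor}[\cite{MN}]
$\gt\cong\out(\Gh_{1,2})$. \qed
\end{maincor}

\section{Preliminaries on braid groups}

In a profinite group, subgroups are closed, generation is topological and
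homomorphisms are continuous. We write $\inn(g)$ for $y\mapsto gyg^{-1}$.
A free profinite group $F$ of finite rank $\ge2$ has the following properties.
\begin{itemize}
\item[(F1)] If $x$ belongs to a basis of $F$ and
$g\la x\ra g^{-1}\cap\la x\ra\neq1$, then $g\in\la x\ra$
(\cite[Theorem 9.1.12]{RZ}). In particular $F$ is center-free.
\item[(F2)] A finitely generated normal subgroup of infinite index in $F$ is
trivial (\cite[Theorem 8.6.5]{RZ}, \cite[Theorem 1.5]{MT}).
\end{itemize}

We recall some standard material from \cite[\S4.2, Chapter 9]{FM}. Let $n\ge3$
and mark points $1,\dots,n+1$, in this cyclic order, on the equator of a sphere.
Let $\Gamma_{0,[n+1]}\supset\Gamma_{0,n+1}$ be the mapping class group and its
pure subgroup. Let $x_{ij}=x_{ji}$ be the Dehn twist about the curve surrounding
an arc from $i$ to $j$ in the northern hemisphere. The group $\cB_n$ is the
stabilizer of the point $n+1$ in $\Gamma_{0,[n+1]}$, and
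$\Gamma_{0,n+1}=P_n/\la\zeta_n\ra$, where $P_n$ is the pure braid group. We
abbreviate
\[
G:=\cBh_n,\qquad P:=\Gh_{0,n+1},\qquad x_j:=x_{j,n+1}.
\]
Then $G/P=\fS_n$, $x_{i,i+1}=\sigma_i^2$ for $i<n$, and $x_n=\zeta_{n-1}$.

Forgetting the point $i$ gives the Birman exact sequence
\begin{equation}\label{birman}
1\longrightarrow K_i\longrightarrow P\overset{p_i}{\longrightarrow}
\Gh_{0,n}\longrightarrow1 .
\end{equation}
Here $K_i$ is the profinite fundamental group of the sphere minus the other $n$
points, with the natural outer action of $\Gh_{0,n}$. (Exactness survives
completion because this group is center-free.) The $x_{ij}$ $(j\ne i)$ form a
standard system of loops around the punctures. Thus their product in a cyclic
order is trivial, any $n-1$ of them form a basis of $K_i$, and every
$P$-conjugate of $x_{ij}$ is a $K_i$-conjugate of it. For $i\notin\{j,k\}$ the
map $p_i$ sends $x_{jk}$ to the twist of the same name, so that
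\begin{equation}\label{survive}
\la x_{jk}\ra\cap K_i=1\qquad(n\ge4,\ i\notin\{j,k\}).
\end{equation}
By (\ref{birman}) and induction from $\Gamma_{0,3}=1$, the group $P$ is
center-free. Hence so is $G$, and $\la\zeta_n\ra$ is the center of $\Bh_n$.

The group $P_n^\ab$ is free abelian on the $x_{ij}$ $(1\le i<j\le n)$, which
$\fS_n$ permutes through the indices, and $\zeta_n$ is their sum. So $P^\ab$ is a
free $\zh$-module of rank $\binom n2-1$. Comparing ranks in (\ref{birman}), we
get an exact sequence of free $\zh$-modules
\begin{equation}\label{abel}
0\longrightarrow K_i^\ab\longrightarrow P^\ab\longrightarrow
\Gh_{0,n}^\ab\longrightarrow0,
\end{equation}
whose outer terms have ranks $n-1$ and $n(n-3)/2$.

The subgroup
\[
K=K^{(n)}:=K_{n+1}=\la x_1,\dots,x_n\ra
\]
is the normal closure of $\zeta_{n-1}$ in $G$, and $G/K=\Gh_{0,[n]}$. The group
$G$ acts on $K^\ab=\zh^n/\zh(1,\dots,1)$ through the permutation action of
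$\fS_n$, which is faithful. Consequently:
\begin{itemize}
\item[$(*)$] an automorphism of $G$ which preserves $K$ also preserves $P$, and
if it acts on $K^\ab$ as a scalar, then it induces the identity on $\fS_n$.
\end{itemize}

\begin{thm}[Artin {\cite[Theorem 1]{A}}]\label{artin}
Let $n\ge4$ and let $\epsilon:B_n\to\fS_n$ be surjective. Then either
$\ker\epsilon=P_n$, or $n=4$ and, after a change of labels,
$\epsilon(\sigma_1)=(1234)$ and $\epsilon(\sigma_2)=(2134)$. \qed
\end{thm}

Finally, let $\Fh$ be free profinite on $x,y$, and put
$a_i:=x_{i,i+1}\in\Gh_{0,5}$ for $i\in\Z/5\Z$. By definition, $\gt$ consists of
the pairs $(\lambda,f)\in\zh^\times\times[\Fh,\Fh]$ for which
$x\mapsto x^\lambda$, $y\mapsto f^{-1}y^\lambda f$ is an automorphism of $\Fh$
and
\begin{gather}
f(x,y)f(y,x)=1,\tag{I}\\
f(z,x)z^mf(y,z)y^mf(x,y)x^m=1\qquad(xyz=1,\ \lambda=2m+1),\tag{II}\\
f(a_3,a_4)f(a_5,a_1)f(a_2,a_3)f(a_4,a_5)f(a_1,a_2)=1.\tag{III}
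\end{gather}

\begin{thm}[Drinfeld \cite{Dr}, Ihara-Matsumoto \cite{IM};
cf.\,{\cite[Theorem 2.1]{LNS}}]\label{action}
Put $\eta_i:=\sigma_{i-1}\cdots\sigma_1\sigma_1\cdots\sigma_{i-1}$. For $n\ge3$
the group $\gt$ acts on $\Bh_n$ by
\[
\sigma_1\mapsto\sigma_1^\lambda,\qquad
\sigma_i\mapsto f(\eta_i,\sigma_i^2)^{-1}\sigma_i^\lambda f(\eta_i,\sigma_i^2)
\quad(2\le i\le n-1),
\]
and this action sends $\zeta_i$ to $\zeta_i^\lambda$ for $2\le i\le n$. \qed
\end{thm}

We write $\iota_n:\gt\to\out(\cBh_n)$ for the resulting homomorphism.
From now on $n\ge4$.

\section{The subgroup $K$ and its inertia subgroups}

\begin{prop}\label{char}
$K$ and $P$ are characteristic in $G$.
\end{prop}

\begin{proof}
By $(*)$ it is enough to show that $\alpha(K)\subset K$ for all
$\alpha\in\aut(G)$.

Every surjection $B_n\epi\fS_n$ kills $\zeta_{n-1}$. Indeed
$\zeta_{n-1}\in P_n$, and in the exceptional case of Theorem \ref{artin} the
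elements $\sigma_1,\sigma_2$, which commute with $\zeta_3$, map to generators of
the center-free group $\fS_4$. Applying this to the composite of $\alpha$ with
$G\epi\fS_n$, we get $\alpha(K)\subset P$.

Let $\ell$ be a prime. The permutation representation $P_n^\ab\otimes\Q_\ell$ of
$\fS_n$ has an endomorphism algebra of dimension three, since two $2$-element
sets meet in $0$, $1$ or $2$ points. So its length is at most three. By
(\ref{abel}) it has a filtration with the three nonzero quotients
$\Q_\ell\zeta_n$, $K^\ab\otimes_{\zh}\Q_\ell$ and
$\Gh_{0,n}^\ab\otimes_{\zh}\Q_\ell$, which are therefore irreducible. The map
from the second to the third induced by $p_{n+1}\circ\alpha$ has $G$-stable
kernel and image, and $n-1\ne n(n-3)/2$. Hence it is zero. As $\ell$ is
arbitrary, $L:=p_{n+1}(\alpha(K))$ lies in the commutator subgroup of
$\Gh_{0,n}$.

It remains to see that a finitely generated normal subgroup $L$ of $\Gh_{0,k}$
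which lies in the commutator subgroup is trivial. This is clear for $k=3$. For
$k>3$, induction shows that $L$ lies in the free group
$\ker(\Gh_{0,k}\to\Gh_{0,k-1})$. It has infinite index there by (\ref{abel}), so
$L=1$ by (F2).
\end{proof}

\begin{rem}
A reader who grants (\ref{hmm}) has now reached Theorem B. Indeed, $P$ is
characteristic and has trivial centralizer in $G$, so $\aut(G)$ is the normalizer
of $G$ in $\aut(P)$. Hence
$\out(G)=N_{\gt\times\fS_{n+1}}(\fS_n)/\fS_n=\gt$. The rest of this section and
\S\S4--5 take the place of (\ref{hmm}).
\end{rem}

\begin{lem}\label{twist}
Let $\Pi=\la x_1,\dots,x_n\mid x_1\cdots x_n=1\ra$ be the profinite fundamental
group of a sphere $S$ with $n\ge4$ punctures. If the conjugacy class of
$g\in\Pi$ is fixed by every Dehn twist of $S$, then $g$ is conjugate into some
$\la x_j\ra$.
\end{lem}

\begin{proof}
We may assume $g\neq1$. Each $\ell$-primary component of $g$ is a $\zh$-power of
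$g$, so it satisfies the hypothesis. By (F1) it suffices to treat one nontrivial
component. So assume that $\la g\ra$ is pro-$\ell$. For an interval $J$ in the
cyclically ordered set $\{1,\dots,n\}$ put $\Pi_J:=\la x_j\mid j\in J\ra$.

\smallskip
{\it Step 1. For $J=\{k,k+1\}$, the element $g$ is conjugate into $\Pi_J$ or into
$\Pi_{J^c}$.}
These are the groups of the two sides of a simple closed curve $\gamma\subset S$.
The union $X$ of their conjugates is compact. Suppose $g\notin X$, and choose an
open normal subgroup $N$ with $gN\cap X=\emptyset$. Put $U:=\la g\ra N$. Then
$U/N$ is a nontrivial cyclic $\ell$-group, so there is a character
$\chi:U\to\Z/\ell\Z$ with $\chi(N)=0$ and $\chi(g)=1$. An element of $U$ outside
$\ker\chi$ has a power in $gN$. Therefore $\chi$ vanishes on $U\cap X$.

Let $Y\to S$ be the finite cover defined by $U$, so that
$U^\ab=H_1(Y,\Z)\otimes\zh$. Let $\gamma_1,\dots,\gamma_r$ be the components of
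the preimage of $\gamma$, and let $(\ ,\ )$ be the intersection pairing on $Y$.
We have just seen that $\chi\in H^1(Y,\Z/\ell\Z)$ restricts to zero on
$Y\setminus\bigcup\gamma_i$. By the cohomology sequence of this pair, $\chi$ is a
linear combination of the forms $(\,\cdot\,,\gamma_i)$ modulo $\ell$. Hence
\begin{equation}\label{cross}
([g],\gamma_i)\ne0\quad\text{for some }i .
\end{equation}

Let $T$ be the twist about $\gamma$, supported away from the base point, and let
$d>0$ be a common multiple of the degrees $d_i$ of $\gamma_i\to\gamma$. Then
$T^d$ lifts to the product of the $(d/d_i)$-th powers of the twists about the
$\gamma_i$. So $T^d$ preserves $U$ and, for a suitable sign of the pairing, acts
on $U^\ab$ as $1+D$, where
\[
Dv=\sum_i\frac d{d_i}(v,\gamma_i)[\gamma_i],\qquad D^2=0 .
\]
The elements $T^{dt}(g)$ $(t\in\Z)$ are conjugate in $\Pi$, so they fall into
finitely many conjugacy classes of $U$. Thus $[g]+tD[g]$ takes finitely many
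values in the torsion-free group $U^\ab$, and $D[g]=0$. Since $\zh$ is flat over
$\Z$, the class $[g]$ is a $\zh$-linear combination of classes $v\in H_1(Y,\Z)$
with $Dv=0$. For such $v$ we have
\[
0=(v,Dv)=\sum_i\frac d{d_i}(v,\gamma_i)^2 ,
\]
so all the integers $(v,\gamma_i)$ vanish. This contradicts (\ref{cross}).

\smallskip
{\it Step 2.} Take a shortest interval $I$ such that $g$ is conjugate into
$\Pi_I$. After conjugating and renumbering cyclically, $g\in\Pi_I$ and
$I=\{1,\dots,k\}$, where $k\le n-2$ by Step 1. Suppose $k\ge2$, and let
$J=\{k,k+1\}$. A basis containing $x_1,\dots,x_k$ defines a retraction
$\Pi\to\Pi_I$ which kills its other members. For the basis omitting $x_n$, the
retraction maps $\Pi_J$ onto $\la x_k\ra$. For the basis omitting $x_{k+1}$, it
maps $\Pi_{J^c}$ onto $\la x_1,\dots,x_{k-1}\ra$. Both retractions fix $g$, so
either alternative of Step 1 contradicts the choice of $I$. Hence $k=1$.
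\end{proof}

\begin{prop}\label{inertia}
Let $\alpha\in\aut(P)$ preserve $K_i$. Then there are $\lambda\in\zh^\times$ and
a permutation $\tau$ of the indices $j\ne i$ such that $\alpha(x_{ij})$ is
$K_i$-conjugate to $x_{i,\tau(j)}^\lambda$ for every $j\neq i$.
\end{prop}

\begin{proof}
Every $P$-conjugate of $x_{ij}$ is a $K_i$-conjugate of it, and this property
passes to $\alpha(x_{ij})$. By Lemma \ref{twist}, $\alpha(x_{ij})$ is
$K_i$-conjugate to some $x_{i,\tau(j)}^{\lambda_j}$. In $K_i^\ab$ any $n-1$ of
these $n$ elements form a basis, so $\tau$ is injective and the $\lambda_j$ are
units. Their sum is zero, so the $\lambda_j$ are equal.
\end{proof}

\section{Passage from $\cBh_n$ to $\cBh_{n-1}$}

Let $H:=\la\sigma_1,\dots,\sigma_{n-2}\ra\subset G$. It contains
$x_n=\zeta_{n-1}$ in its center. The image of $H$ in $G/K=\Gh_{0,[n]}$ is the
stabilizer $\cBh_{n-1}$ of the point $n$, so $HK$ is the stabilizer of $n$ in
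$G$. Forgetting the point $n$ gives an extension
\[
q:HK\epi\cBh_{n-1},\qquad\sigma_i\mapsto\sigma_i\quad(i\le n-2),
\]
of $p_n$, with kernel $K_n$. Write $N_j$ for the normal closure of $x_j$ in $K$.
Then $q$ induces isomorphisms
\[
H/\la x_n\ra\isom\cBh_{n-1},\qquad K/N_n\isom K^{(n-1)} .
\]
The first holds because $H$ is a quotient of $\Bh_{n-1}$, and the second is the
filling of the $n$-th puncture.

The normalizer of $\la x_n\ra$ in $G$ is $H$. Indeed, the action on $K^\ab$ shows
that it lies in $HK$, and it meets $K$ in $\la x_n\ra$ by (F1). Therefore an
automorphism $\alpha$ of $G$ which preserves $\la x_n\ra$ preserves $H$, and
induces an automorphism $\bar\alpha$ of $\cBh_{n-1}$. By Propositions \ref{char}
and \ref{inertia}, every outer class contains such an $\alpha$, and two choices
differ by $\inn(h)$ with $h\in H$. We obtain a homomorphism
\[
r_n:\out(\cBh_n)\longrightarrow\out(\cBh_{n-1}),\qquad
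[\alpha]\mapsto[\bar\alpha].
\]
The formulas of Theorem \ref{action} show that
\begin{equation}\label{compat}
r_n\circ\iota_n=\iota_{n-1}.
\end{equation}

\begin{lem}\label{forget}
If $\alpha\in\aut(G)$ preserves $\la x_n\ra$, then
$q\circ\alpha=\bar\alpha\circ q$ on $HK$. In particular $\alpha(K_n)=K_n$.
\end{lem}

\begin{proof}
On $H$ this is the definition of $\bar\alpha$. Since $\alpha$ preserves $K$ and
$N_n$, it induces an automorphism $\beta$ of $K^{(n-1)}$, and the action of $H$
on $K$ gives
\[
\beta(gkg^{-1})=\bar\alpha(g)\beta(k)\bar\alpha(g)^{-1}
\qquad(g\in\cBh_{n-1},\ k\in K^{(n-1)}).
\]
Now $\bar\alpha$ preserves $K^{(n-1)}$, by Proposition \ref{char} if $n\ge5$, and
because $K^{(3)}=q(H\cap P)$ if $n=4$. So for $g\in K^{(n-1)}$ the elements
$\beta(g)$ and $\bar\alpha(g)$ lie in this center-free group and induce the same
inner automorphism of it. Hence they are equal.
\end{proof}

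\begin{prop}\label{inj}
The homomorphism $r_n$ is injective for $n\ge4$.
\end{prop}

\begin{proof}
A class in the kernel has a representative $\alpha$ which preserves $\la x_n\ra$
and has $\bar\alpha=\id$. By Lemma \ref{forget}, $\alpha$ is trivial on $K/N_n$.
The abelianization of this quotient shows that $\tau=\id$ and $\lambda=1$ in
Proposition \ref{inertia}, applied to $K$. In particular $\alpha(x_n)=x_n$.

It follows that $h\mapsto h^{-1}\alpha(h)$ is a homomorphism from
$H/\la x_n\ra=\cBh_{n-1}$, whose abelianization is finite, to
$\la x_n\ra\cong\zh$. So {\it $\alpha$ is the identity on $H$}. Hence $\alpha$ is
trivial on $P/K\subset HK/K$, and it is trivial on $G/P$ by $(*)$. Since
$P/K=\Gh_{0,n}$ is center-free, {\it $\alpha$ is trivial on $G/K$}.

Choose $s\in G$ with $sN_ns^{-1}=N_1$, and write $\alpha(s)=ks$ with $k\in K$.
As $\alpha$ is trivial on $K/N_n$, it acts on $K/N_1$ as $\inn(k)$. It fixes
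$x_n$, so $k\equiv x_n^e$ modulo $N_1$ for some $e\in\zh$ by (F1). Replace
$\alpha$ by $\inn(x_n^{-e})\circ\alpha$. This keeps the two properties above, and
now {\it $\alpha$ is trivial on $K/N_1$}.

Consider $c:=\sigma_{n-1}^{-1}\alpha(\sigma_{n-1})\in K$. The element
$\sigma_{n-1}$ normalizes $N_1$, and by the last property it acts on $K/N_1$ in
the same way as $\alpha(\sigma_{n-1})$. Since $K/N_1$ is center-free,
$c\in N_1\subset K_1$. Moreover $c$ commutes with $x_{12}=\sigma_1^2$, because
$\sigma_{n-1}$ does and $\alpha(\sigma_1)=\sigma_1$. By (F1) in $K_1$ and by
(\ref{survive}), we get $c\in\la x_{12}\ra\cap K=1$. Thus $\alpha$ fixes every
$\sigma_i$.
\end{proof}

\section{The case of $\cBh_4$}

In this section $n=4$, so that $P=\Gh_{0,5}$, and indices are read modulo $5$.
The twist $a_i=x_{i,i+1}$ commutes with $a_{i\pm2}$. The five $a_i$ form a basis
of $P^\ab$, where $a_4=x_{12}+x_{13}+x_{23}$ and $a_5=x_{23}+x_{24}+x_{34}$. On a
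sphere with four marked points, a curve surrounding two of them also surrounds
the other two. Hence, for a basis $u,v$ of $\Gh_{0,4}$,
\begin{equation}\label{proj}
p_i:\ (a_i,a_{i+1},a_{i+2},a_{i+3},a_{i+4})\longmapsto(1,u,v,u,1).
\end{equation}

\begin{prop}\label{four}
The image of $r_4$ is contained in $\iota_3(\gt)$.
\end{prop}

\begin{proof}
{\it Step 1: the five twists.}
By Propositions \ref{char} and \ref{inertia}, a given class in $\out(G)$ has a
representative $\alpha$ such that $\alpha(x_j)$ is $K$-conjugate to $x_j^\lambda$
for $1\le j\le4$, and $\alpha(x_4)=x_4^\lambda$. It preserves $K_4$ by Lemma
\ref{forget} and is trivial on $\fS_4$ by $(*)$, so it preserves every $K_i$.
Apply Proposition \ref{inertia} to $K_i$ for $i\le4$. The permutation is trivial
by (\ref{survive}), because $\alpha(x_{ij})\in K_j$. The exponent is $\lambda$, as
one sees from the class of $x_{i5}=x_i$ in $P^\ab$. Thus each $\alpha(a_i)$ is
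$P$-conjugate to $a_i^\lambda$.

Let $\beta=\inn(b)\circ\alpha$ with $b\in P$, and suppose that
$\beta(a_{i+3})=a_{i+3}^\lambda$. We claim that for each $a\in\{a_i,a_{i+1}\}$,
\begin{equation}\label{local}
\beta(a)=g^{-1}a^\lambda g\quad\text{for some }g\in\la a_i,a_{i+1}\ra .
\end{equation}
Write $\beta(a)=c^{-1}a^\lambda c$ with $c\in P$. By (\ref{proj}) there is
$g\in\la a_i,a_{i+1}\ra$ with $p_{i+4}(g)=p_{i+4}(c)$. The two sides of
(\ref{local}) then agree modulo $K_{i+4}$, and both commute with
$a_{i+3}\in K_{i+4}$. By (F1) they differ by a power of $a_{i+3}$. They also agree
in $P^\ab$, so they are equal.

\smallskip
{\it Step 2: relations} (I) {\it and} (III).
Call $\beta$ {\it $i$-adapted} if it raises both $a_i$ and $a_{i+3}$ to the power
$\lambda$. Since $a_4=x_4$, we may assume by (\ref{local}) that $\alpha$ is
$1$-adapted. If $\beta$ is $i$-adapted, then (\ref{local}) gives
$\beta(a_{i+1})=g_i^{-1}a_{i+1}^\lambda g_i$. Multiplying $g_i$ on the left by a
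power of $a_{i+1}$, we arrange that
\[
g_i=f_i(a_i,a_{i+1})\,a_i^{t_i},\qquad f_i\in[\Fh,\Fh],\ t_i\in\zh .
\]
Then $\inn(g_i)\circ\beta$ is $(i+3)$-adapted. Start from $\alpha$ and perform
this operation for $i=1,4,2,5,3$ in turn. The result is again $1$-adapted, so
\[
w:=g_3g_5g_2g_4g_1
\]
commutes with $a_1$ and $a_4$. By (F1), applied first to $p_5(w)$ and then in
$K_5$, we have $w\in\la a_1\ra\la a_4\ra$. Comparison in $P^\ab$ gives
$t_2=t_3=t_5=0$ and $w=a_4^{t_4}a_1^{t_1}$. As $a_4$ commutes with $a_1$ and
$a_2$, these two powers cancel from the definition of $w$, leaving
\begin{equation}\label{pent}
f_3(a_3,a_4)f_5(a_5,a_1)f_2(a_2,a_3)f_4(a_4,a_5)f_1(a_1,a_2)=1 .
\end{equation}
Apply $p_{j-1}$ to (\ref{pent}). By (\ref{proj}) only two factors survive, and we
find $f_{j+1}(v,u)=f_j(u,v)^{-1}$ for every $j$. Hence $f_{j+2}=f_j$. Since $5$ is
odd, all the $f_j$ are equal to one element $f$, which satisfies (I) and (III).

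\smallskip
{\it Step 3: relation} (II).
Replace $\alpha$ by $\inn(a_1^{t_1})\circ\alpha$. In $\cBh_3$ identify
$K^{(3)}=\Gh_{0,4}$ with $\Fh$ by $x=\sigma_1^2$, $y=\sigma_2^2$. Then
$\bar\alpha$ restricts to the automorphism
\[
x\mapsto x^\lambda,\qquad y\mapsto f^{-1}y^\lambda f
\]
of $\Fh$, and it is trivial on $\fS_3$ by $(*)$. Write $\lambda=2m+1$. The element
$\sigma_1^{-\lambda}\bar\alpha(\sigma_1)$ lies in $\Fh$ and commutes with $x$, so
it is a power of $x$. Squaring $\bar\alpha(\sigma_1)$ shows that this power is
trivial.

The involution $\Delta:=\sigma_1\sigma_2\sigma_1$ interchanges $\sigma_1$ and
$\sigma_2$ by conjugation. So $\bar\alpha(\Delta)$ interchanges the generators
$x^\lambda$ and $f^{-1}y^\lambda f$ of $\Fh$. By (I) the same is true of
$\Delta f$, which lies in the same coset of the center-free group $\Fh$.
Therefore
\begin{equation}\label{three}
\bar\alpha(\sigma_1)=\sigma_1^\lambda,\qquad
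\bar\alpha(\Delta)=\Delta f,\qquad
\bar\alpha(\sigma_2)=\bar\alpha(\Delta\sigma_1\Delta^{-1})
=f^{-1}\sigma_2^\lambda f .
\end{equation}
The element $\rho:=\sigma_1\Delta=(\sigma_1\sigma_2)^{-1}$ has order three. Since
$\sigma_1y\sigma_1y=\zeta_3=1$, the map $\inn(\rho)$ sends
$y\mapsto x\mapsto z\mapsto y$, where $xyz=1$. By (\ref{three}),
$\bar\alpha(\rho)=x^m\rho f$, which is conjugate to $\rho fx^m$. Hence
\[
1=(\rho fx^m)^3=f(z,x)z^m\,f(y,z)y^m\,f(x,y)x^m .
\]
Thus $(\lambda,f)\in\gt$, and (\ref{three}) says that
$r_4[\alpha]=\iota_3(\lambda,f)$.
\end{proof}

\section{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem B]
We first check that $\iota_3$ is injective. Suppose that $(\lambda,f)$ acts on
$\cBh_3$ as $\inn(g)$. The action is trivial on $\fS_3$, so $g\in\Fh$, and then
$\lambda=1$ by abelianization. Now $g$ commutes with $x$, and $fg$ commutes with
$y$. By (F1), $f\in\la y\ra\la x\ra$. As $f\in[\Fh,\Fh]$, we get $f=1$.

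The composite $r:=r_4\circ\cdots\circ r_n:\out(\cBh_n)\to\out(\cBh_3)$ is
injective by Proposition \ref{inj}, and its image lies in $\iota_3(\gt)$ by
Proposition \ref{four}. By (\ref{compat}) we have $r\circ\iota_n=\iota_3$. Hence
$\iota_n$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem A]
Put $Z_n:=(1+n(n-1)\zh)^\times$. Let $\deg:\Bh_n\to\zh$, $\sigma_i\mapsto1$, be
the abelianization. It sends $\zeta_n$ to $n(n-1)$, so the center $\la\zeta_n\ra$
is isomorphic to $\zh$. An automorphism $\alpha$ of $\Bh_n$ acts on the
abelianization by a unit $\delta(\alpha)$, and it induces an automorphism
$\alpha_G$ of $G$. By Theorem B the class of $\alpha_G$ is an element of $\gt$,
whose first coordinate we call $\lambda(\alpha)$. Consider the homomorphism
\[
\Theta:\aut(\Bh_n)\longrightarrow\aut(G)\times\zh^\times,\qquad
\alpha\longmapsto\bigl(\alpha_G,\ \delta(\alpha)\lambda(\alpha)^{-1}\bigr).
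\]

If $\alpha_G=\id$, then $g\mapsto g^{-1}\alpha(g)$ is a homomorphism to the
center. So $\alpha(g)=g\,\zeta_n^{e\deg g}$ for some $e\in\zh$, and
$\delta(\alpha)=1+n(n-1)e$. Conversely, if $1+n(n-1)e$ is a unit, this formula
defines an endomorphism which is bijective on $\la\zeta_n\ra$ and on $G$, hence an
automorphism. Thus $\Theta$ maps the kernel of $\alpha\mapsto\alpha_G$
isomorphically onto $1\times Z_n$.

The inner automorphisms and the automorphisms of Theorem \ref{action} satisfy
$\delta=\lambda$. By Theorem B, $\Theta$ maps the group they generate onto
$\aut(G)\times1$. This group and the above kernel therefore generate
$\aut(\Bh_n)$, and $\Theta$ is an isomorphism
\[
\aut(\Bh_n)\isom\aut(G)\times Z_n .
\]
It carries $\Inn(\Bh_n)$ onto $\Inn(G)\times1$. Hence
$\out(\Bh_n)\cong\out(G)\times Z_n\cong\gt\times Z_n$.
\end{proof}

\end{document}
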